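\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Non-Sasakian $K$-contact manifolds]{Non-Sasakian $K$-contact manifolds homeomorphic to Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C25, 53D35; Secondary 57R55}

\begin{document}

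\begin{abstract}
In every odd dimension $m\geq 65$ we construct a compact simply-connected formal Lefschetz $K$-contact manifold of Tievsky type which is homeomorphic to a Sasakian manifold and carries no Sasakian structure. We also find non-Sasakian Lefschetz $K$-contact manifolds of Tievsky type with the homotopy type of a Sasakian manifold in every odd dimension $m\geq 9$, and simply-connected ones for $m\geq 11$.
\end{abstract}

\maketitle

\section{Introduction}

Sasakian manifolds occupy among $K$-contact manifolds the place that K\"ahler manifolds occupy among symplectic ones. The Reeb foliation of a $K$-contact manifold is transversely almost K\"ahler, and the structure is Sasakian when the transverse almost complex structure is integrable. Since the book of Ch.~Boyer and K.~Galicki \cite{BoGa}, much work has gone into finding topological consequences of this integrability and using them to separate the two classes.

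Two such consequences will be relevant here. Let $(M^{2n+1},\eta)$ be a compact contact manifold with Reeb vector field $\xi$, and let $H^*_B(M)$ be its basic cohomology. One says that $(M,\eta)$ is of \emph{Tievsky type} if its de Rham algebra is quasi-isomorphic to
\[
H_B^*(M)\otimes\Lambda\langle y\rangle,\qquad \deg y=1,\quad dy=[d\eta]_B .
\]
It is \emph{Lefschetz}, or has the Hard Lefschetz property, if for each $p\le n$ the pairs $([\beta],[\eta\wedge(d\eta)^{n-p}\wedge\beta])$, with $\beta$ a closed $p$-form such that $i_\xi\beta=0$ and $(d\eta)^{n-p+1}\wedge\beta=0$, form the graph of an isomorphism $H^p(M)\to H^{2n+1-p}(M)$. Compact Sasakian manifolds have both properties, by \cite{Ti} and \cite{CaNiYu}.

Simply-connected $K$-contact manifolds without Sasakian structures were obtained in dimensions $\geq 9$ by B.~Hajduk and A.~Tralle \cite{HaTr} and by Y.~Lin \cite{Li}, and in dimension $7$ by V.~Mu\~noz and A.~Tralle \cite{MuTr}. All of them have an odd third Betti number, so they are not Lefschetz. Further examples, detected by higher Massey products, are due to I.~Biswas et al.\ \cite{BiFeMuTr}.

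B.~Cappelletti-Montano, A.~De Nicola, J.~C.~Marrero and I.~Yudin \cite{CaDeMaYu} then showed that a compact $K$-contact manifold can be Lefschetz, formal and of Tievsky type without being Sasakian. Their examples are $5$-dimensional solvmanifolds, and the obstruction is the fundamental group. Contact solvmanifolds with partial Lefschetz properties are studied in \cite{AnGa}. A simply-connected non-Sasakian $K$-contact $5$-manifold, which is automatically formal and Lefschetz, was found by Mu\~noz \cite{Mu}; see also \cite{MuRo}. There the obstruction is read from $H_2(M,\Z)$. In these examples, and in all others that we know of, it is the homotopy type of $M$ that excludes a Sasakian structure.

Our purpose is to show that \emph{no topological invariant whatsoever} decides whether a compact $K$-contact manifold admits a Sasakian structure. For every odd $m\ge 65$ we construct a compact simply-connected $K$-contact $m$-manifold which is Lefschetz, formal, of Tievsky type and homeomorphic to a Sasakian manifold, and which admits no Sasakian structure (Theorem~\ref{main}). With homotopy equivalence in place of homeomorphism, we obtain Lefschetz examples of Tievsky type for every odd $m\geq 9$. They are simply-connected for $m\geq 11$ and formal for $m\geq 17$ (Theorem~\ref{second}). The dimensions that we leave open are listed in Remark~\ref{open}.

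Our manifolds are sphere bundles, with the contact forms of T.~Yamazaki \cite{Ya} and E.~Lerman \cite{Le}; see also \cite{HaTr,BoTo}. The use of Hodge structures on cohomology algebras, and of Chern classes that cannot be Hodge classes, comes from C.~Voisin \cite{Vo}. Hodge structures were applied to Sasakian minimal models by H.~Kasuya \cite{Ka}. S.~Schreieder and L.~Tasin \cite{ScTa} used $p_1$ to produce smooth non-K\"ahler $6$-manifolds of K\"ahler homotopy type. That the tangent bundle is not a topological invariant goes back to J.~Milnor \cite{Mi}, and that the mod $2$ index detects smooth structures to N.~Hitchin \cite{Hi}. The new point is that a topologically trivial change of the tangent bundle can preserve the existence of a $K$-contact structure, and yet prevent the Chern classes of any contact distribution from being Hodge classes.

Section~\ref{general} describes the sphere bundles and the obstruction. Sections~\ref{first-family} and~\ref{second-family} construct two families of bundles, and in Section~\ref{properties} we prove that they have the stated properties. Manifolds are connected, and cohomology has real coefficients unless we indicate otherwise.

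\section{$K$-contact sphere bundles and Hodge actions}\label{general}

Let $(M^{2n+1},\eta)$ be a compact $K$-contact manifold. By a theorem of Lin \cite{Li}, it is Lefschetz if and only if $[d\eta]_B^{n-p}\colon H_B^p(M)\to H^{2n-p}_B(M)$ is an isomorphism for all $p\leq n$. In that case multiplication by $[d\eta]_B$ is injective on $H^p_B(M)$ for $p<n$ and maps onto $H^p_B(M)$ for $p>n$. The Gysin sequence \cite[Section~7.2]{BoGa} then shows that $H^{\le n}(M)=\bigoplus_{p\le n}H^p(M)$ is a subalgebra of $H^*(M)$, and that
\begin{equation}\label{lower-half}
H^{\le n}(M)\cong H_B^*(M)/([d\eta]_B).
\end{equation}

\subsection{The contact form on a sphere bundle}
For a complex vector bundle $E$ we denote by $S(E)$ its unit sphere bundle and by $\PP(E)$ the bundle of lines in $E$. A holomorphic line bundle is \emph{negative} if its dual is ample.

\begin{proposition}\label{sphere-bundle}
Let $Y$ be a projective manifold of complex dimension $b$, and let $L$ be a negative line bundle on $Y$. Fix finitely many smooth complex vector bundles $V_j$ on $Y$, of total rank $r\geq2$, and positive integers $d_j$. Put
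\[
E=\bigoplus_j V_j\otimes L^{d_jN},\qquad M=S(E),\qquad n=b+r-1 .
\]
Then, for all sufficiently large $N$:
\begin{enumerate}[(1)]
\item $M^{2n+1}$ has a regular $K$-contact structure.
\item This structure is Lefschetz, and pull-back induces an isomorphism of algebras $H^*(Y)/(c_r(E))\cong H^{\le n}(M)$.
\item It is of Tievsky type, and $M$ is formal if $r>b$.
\item If all the $V_j$ are trivial, then $M$ admits a Sasakian structure.
\end{enumerate}
\end{proposition}
\begin{proof}
{\em (1)} Choose a unitary connection on $L$ with curvature $2\pi i\omega$, where $\omega$ is a K\"ahler form, and unitary connections on the $V_j$, with curvatures $R_j$. For $w\in T_vM$ put $\eta(w)=\operatorname{Re}\langle w^{\mathrm{vert}},iv\rangle$. This is a connection form for the circle bundle $M\to\PP(E)$. Horizontal and vertical vectors for $M\to Y$ are $d\eta$-orthogonal, and $\eta$ is the standard contact form on each fibre. On the horizontal space at $v=(v_j)$ we have
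\[
d\eta=2\pi N\Big(\sum_j d_j|v_j|^2\Big)\omega+\sum_j\operatorname{Im}\langle R_jv_j,v_j\rangle .
\]
The last sum is bounded independently of $N$, and $\sum d_j|v_j|^2\geq1$. So for large $N$ the form $d\eta$ descends to a symplectic form on $\PP(E)$. Thus $M$ is a Boothby--Wang bundle, and hence a regular $K$-contact manifold.

{\em (2)} We have $H^*_B(M)=H^*(\PP(E))$, and $[d\eta]_B$ is a non-zero multiple of $t=c_1(\cO(1))$. Put $\ell=c_1(L)$, $r_j=\operatorname{rk}V_j$ and $s=t/N$. Then $H^*(\PP(E))$ is the quotient of $H^*(Y)[s]$ by the monic polynomial
\[
\prod_j\sum_{i=0}^{r_j}N^{-i}c_i(V_j)(s+d_j\ell)^{r_j-i}.
\]
As $N\to\infty$ this tends to $\prod_j(s+d_j\ell)^{r_j}$. The limit defines the cohomology of the projective manifold $\PP(\bigoplus_j\C^{r_j}\otimes L^{d_j})$, in which $s$ is an ample class. On $\bigoplus_{i<r}H^*(Y)s^i$, multiplication by $s$ depends continuously on $1/N$. Since the Lefschetz maps are invertible in the limit, they are invertible for large $N$. The second claim follows from \eqref{lower-half}.

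{\em (3)} By the Leray--Hirsch theorem, $\PP(E)$ has the model $\Omega^*(Y)\otimes\Lambda\langle t,z\rangle$, where $dz$ represents $\sum_i c_i(E)t^{r-i}$. As $Y$ is formal \cite{DGMS}, we may replace $\Omega^*(Y)$ by $H^*(Y)$. Since $dz$ is monic in $t$, the resulting algebra maps quasi-isomorphically to $H^*(\PP(E))$. These quasi-isomorphisms preserve the class $t$. Hence the circle bundle $M$ has the model $H^*(\PP(E))\otimes\Lambda\langle y\rangle$ with $dy=t$, and is of Tievsky type. As a sphere bundle, $M$ also has the model $H^*(Y)\otimes\Lambda\langle z\rangle$ with $dz=c_r(E)$, and this differential vanishes if $r>b$.

{\em (4)} Here $E^*$ is a sum of ample line bundles, so $\cO(1)$ is ample on $\PP(E)$. The circle bundle $M$ of $\cO(-1)$ is therefore Sasakian.
\end{proof}

\subsection{A circle action on the cohomology of a Sasakian manifold}
By a \emph{Hodge action} on a finite-dimensional graded real algebra $A$ we mean a continuous action of $U(1)$ by graded algebra automorphisms, in which $-1$ acts on $A^p$ as $(-1)^p$. Real representations of $U(1)$ are completely reducible, and the one-dimensional ones are trivial. In particular,
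\begin{equation}\label{odd}
\text{for $p$ odd, $A^p$ has no invariant line and no invariant hyperplane.}
\end{equation}

\begin{proposition}\label{obstruction}
Let $(M^{2n+1},\eta)$ be a compact Sasakian manifold, and regard $\cD=\ker\eta$ as a complex vector bundle. Then the real Chern classes of $\cD$, and hence the real Pontryagin classes of $M$, lie in $H^{\le n}(M)$ and are fixed by a Hodge action on this algebra.
\end{proposition}
\begin{proof}
The basic cohomology satisfies the Hard Lefschetz theorem and has a multiplicative Hodge decomposition, in which $[d\eta]_B$ has type $(1,1)$; see \cite{El} and \cite[Section~7.2]{BoGa}. Letting $z\in U(1)$ act on $H_B^{p,q}$ as $z^{p-q}$, we get a Hodge action on $H_B^*(M)$, which descends to the quotient \eqref{lower-half}. The Chern forms of the transverse K\"ahler metric are basic of type $(p,p)$ and represent the classes $c_p(\cD)$. Finally, $TM=\cD\oplus\R$.
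\end{proof}

\section{A first family of sphere bundles}\label{first-family}

We write $z_\R$ for the realification of a class $z$ in complex $K$-theory, and $y_\C$ for the complexification of a class $y$ in $KO$-theory. A class in $\widetilde{KO}(X)=[X,BO]$ is \emph{topologically trivial} if its image in the group $[X,B\Top]$ is zero.

\subsection{The projective manifold $Y$}
Let $\Gr$ be the Grassmannian of $2$-planes in $\C^5$, let $\cU$ be the dual of its tautological bundle, and put $\Lambda=\det\cU$ and $c=c_1(\cU)$. The algebra $H^*(\Gr)$ is generated by $c$ and $c_2(\cU)$. We have $c^6\neq0$, the class $c_2(\cU)^3$ generates $H^{12}(\Gr,\Z)$, and $c_1(\Gr)=5c$. The $7$-fold
\[
P=\PP(\Lambda\oplus\C)
\]
is spin, because $c_1(P)=6c+2c_1(\cO(1))$. Collapsing $\PP(\Lambda)$ gives a map from $P$ to the Thom space $T$ of $\Lambda$, which has degree one on the top cell.

Next, let $Z\subset\C P^5$ be a smooth intersection of two quadrics, with hyperplane class $h$. This is a simply-connected spin $3$-fold with torsion-free cohomology, $b_2=1$ and $b_3=4$. By Wall's splitting theorem \cite{Wa}, $Z$ has two connected summands $S^3\times S^3$. Hence $H_3(Z,\Z)$ has a basis of spheres $S_1,\dots,S_4$, and each element of the dual basis $e_1,\dots,e_4$ of $H^3(Z,\Z)$ is pulled back from $S^3$ by a continuous map. This basis is symplectic for the cup product, with pairs $(e_1,e_2)$ and $(e_3,e_4)$.

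We take three copies of $Z$ and define
\[
Y=Z_1\times Z_2\times Z_3\times P .
\]
It is a simply-connected projective manifold of complex dimension $16$ with torsion-free cohomology. In particular, the Chern character is injective on $K(Y)$.

\subsection{A topologically trivial vector bundle}
The generator of $\widetilde{KO}(S^{26})=\Z/2$ is not topologically trivial. We show that its pull-back to $S^{12}\wedge T$ is.

\begin{lemma}\label{trivial}
Let $\kappa\in\widetilde K(S^{12}\wedge T)$ be the pull-back of a generator of $\widetilde K(S^{26})$ under the collapse onto the top cell. Then $\kappa_\R$ is topologically trivial.
\end{lemma}
\begin{proof}
The bundle $\Lambda\oplus\cU\oplus\C^5$ over $\Gr$ is spin, of real rank $16$. Restrict its $KO$-theory Thom class to the Thom space $S^{10}\wedge T$ of $\Lambda\oplus\C^5$, and call the result $u\in\widetilde{KO}(S^{10}\wedge T)$. The Chern character of the complexified Thom class is, up to sign, the cohomological Thom class times $\prod\frac{\sinh(x_i/2)}{x_i/2}$, where the $x_i$ are the Chern roots. So the leading term of $\ch u_\C$ is $\pm c_2(\cU)$ times the Thom class of $\Lambda\oplus\C^5$. Moreover, $\sinh(3x/2)/\sinh(x/2)=e^x+1+e^{-x}$ gives $\psi^3u_\C=\rho\, u_\C$, where
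\[
\rho=3^5\,(1+\Lambda+\bar\Lambda)\,(\cU\bar\cU-1+\cU+\bar\cU+\Lambda+\bar\Lambda)\in K(\Gr).
\]
The classes $w+\bar w$ form an ideal, containing $2$, in the ring of self-conjugate elements of $K(\Gr)$. Put $\lambda=1-\cU+\Lambda$. Modulo this ideal,
\[
\rho-1\equiv\cU\bar\cU\equiv\lambda\bar\lambda .
\]
The leading term of $\ch(\lambda\bar\lambda)$ is $c_2(\cU)^2$, and $c_2(\cU)^3$ generates $H^{12}(\Gr,\Z)$. Thus $\ch(\lambda\bar\lambda u_\C)$ generates $H^{24}(S^{10}\wedge T,\Z)$. Since $\ch$ is injective here, $\beta\lambda\bar\lambda u_\C=\pm\kappa$, where $\beta\in\widetilde K(S^2)$ is the Bott class. Also
\begin{equation}\label{adams}
(\psi^3u-u)_\C=\lambda\bar\lambda u_\C+z+\bar z\qquad\text{for some }z\in\widetilde K(S^{10}\wedge T).
\end{equation}

Consider the suspensions of the Hopf map
\[
S^{12}\wedge T\xrightarrow{\ f'\ }S^{11}\wedge T\xrightarrow{\ f\ }S^{10}\wedge T .
\]
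The square of the Hopf map represents the generator $\beta_\R$ of $\widetilde{KO}(S^2)=\Z/2$. Therefore $(ff')^*y=\beta_\R\, y=(\beta y_\C)_\R$ for every $y\in\widetilde{KO}(S^{10}\wedge T)$, and this class has order at most $2$. Since $\bar\beta=-\beta$, we have $(\beta(z+\bar z))_\R=0$. So \eqref{adams} gives
\[
(ff')^*y=\kappa_\R\qquad\text{for }y=3^a(\psi^3u-u)\text{ and any }a\geq0 .
\]

By the Adams conjecture, proved in \cite{Qu}, $y$ is stably fibre homotopy trivial for large $a$. Its image in $[S^{10}\wedge T,B\Top]$ then lifts to a map $g\colon S^{10}\wedge T\to G/\Top$. The composite $gf$ has order at most $2$ in the abelian group $[S^{11}\wedge T,G/\Top]$, because the suspended Hopf map has order $2$. The localization of $G/\Top$ at $2$ is a product of Eilenberg--MacLane spaces \cite{MaMi}, and $f$ induces zero on reduced cohomology with any coefficients. So $gf$ vanishes after localization at $2$, and hence is null-homotopic. Thus $f^*y$ is topologically trivial, and so is $\kappa_\R=f'^*f^*y$.
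\end{proof}

\subsection{Twisted indices on $Y$}
In what follows $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. For $1\le p,q\le4$, the product $N_{pq}=S_p\times S_q\times Z_l\times P$, with $S_p\subset Z_i$ and $S_q\subset Z_j$, is a closed spin $26$-manifold in $Y$. For $\Delta\in K(Y)$ we set
\[
I_{ij}(\Delta)=\sum_{p,q}\big\langle\hat A(Z_l\times P)\ch\Delta,[N_{pq}]\big\rangle\; e_p\otimes e_q\ \in\ H^3(Z_i)\otimes H^3(Z_j).
\]
The coefficients are the images of $\Delta$ under the Gysin maps $K(N_{pq})\to K^{-26}(\mathrm{pt})=\Z$, so they are integers. On a spin manifold, the Gysin maps in $K$-theory and $KO$-theory commute with realification, because the complex Thom class is the complexification of the real one (see \cite{LaMi} for these classes). Realification $K^{-26}(\mathrm{pt})\to KO^{-26}(\mathrm{pt})=\Z/2$ is onto. Consequently,
\begin{equation}\label{mod2}
\Delta_\R=0\quad\Longrightarrow\quad I_{ij}(\Delta)\equiv0\pmod 2 .
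\end{equation}
Using the unimodular cup product form, we regard $I_{ij}(\Delta)$ as a homomorphism $H^3(Z_i,\Z)\to H^3(Z_j,\Z)$. Let $\Theta$ be the endomorphism of $H^3(Z,\Z)$ given by
\[
\Theta\colon e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto0 .
\]

\begin{proposition}\label{delta}
There is a class $\delta\in\widetilde K(Y)$ such that:
\begin{enumerate}[(1)]
\item $\delta_\R$ is topologically trivial.
\item $\delta\cdot L=\delta$ for every complex line bundle $L$ on $Y$.
\item $I_{12}(\delta)=I_{23}(\delta)=\mathrm{id}$ and $I_{31}(\delta)=\Theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take maps $Z_i\to S^3$ and $Z_j\to S^3$ representing $e_p$ and $e_q$, a map $Z_l\to S^6$ of degree one, and the collapse $P\to T$. Their product defines a map $Y\to S^{12}\wedge T$. Let $\delta_{ij}^{pq}$ be the pull-back of $\kappa$ under this map. Its realification is topologically trivial by Lemma~\ref{trivial}.

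Up to sign, $\ch\delta_{ij}^{pq}$ is the product of $e_p\in H^3(Z_i)$, $e_q\in H^3(Z_j)$ and the orientation classes of $Z_l$ and $P$. Since $H^5(Z)=0$, this product is annihilated by $H^2(Y)$, and so $\delta_{ij}^{pq}\cdot L=\delta_{ij}^{pq}$. Moreover $I_{ij}(\delta_{ij}^{pq})=\pm e_p\otimes e_q$, while the other two invariants of $\delta^{pq}_{ij}$ vanish. A suitable integral combination of the $\delta_{ij}^{pq}$ therefore satisfies all three conditions.
\end{proof}

\begin{proposition}\label{not-hodge}
Let $\Delta\in K(Y)$ satisfy $I_{ij}(\Delta)\equiv I_{ij}(\delta)\pmod2$ for all three pairs $(i,j)$. Then no Hodge action on $H^*(Y)$ fixes $\ch\Delta$.
\end{proposition}
\begin{proof}
Consider any Hodge action, and let $\partial$ be the derivation that generates it. From $h_i^4=0$ and $c^7=0$ we get $h_i^3\partial h_i=0$ and $c^6\partial c=0$. By the K\"unneth formula, $\partial h_i\in\R h_i$ and $\partial c\in\R c$. So $h_1,h_2,h_3,c$ span invariant lines, and are fixed. They span a hyperplane in $H^2(Y)$, hence the action on $H^2(Y)$ is trivial. In the same way, it is trivial on $H^4(Y)=H^2(Y)\cdot H^2(Y)+\R c_2(\cU)$. It is therefore trivial on $H^*(P)$ and on the even cohomology of each $Z_i$.

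The subspace $H^3(Z_i)$ is the annihilator of $h_i$ in $H^3(Y)$, so it is invariant. Thus the action is a tensor product of actions on the four factors, and it preserves the cup product form on each $H^3(Z_i)$.

Suppose now that $\ch\Delta$ is fixed. Then the three maps $I_{ij}(\Delta)$ are equivariant. So the action on $H^3(Z_1)$ commutes with
\[
\Phi=I_{31}(\Delta)\,I_{23}(\Delta)\,I_{12}(\Delta)
\]
and with its adjoint $\Phi^*$ for the cup product form. Both are integral matrices. Modulo $2$ they are $\Theta$ and
\[
\Theta^*\colon e_3\mapsto e_4\mapsto e_1\mapsto e_2\mapsto0 .
\]
Over the algebraic closure of $\mathbb F_2$, every non-zero $\Theta$-invariant subspace contains $e_4$. If it is also $\Theta^*$-invariant then it contains $e_1$, and so it is the whole space. By Burnside's theorem, $\Theta$ and $\Theta^*$ generate the algebra of all $4\times4$ matrices over $\mathbb F_2$. Hence some sixteen words in $\Phi$ and $\Phi^*$ are linearly independent modulo $2$, and therefore over $\R$. It follows that $U(1)$ acts on $H^3(Z_1)$ by real scalars, which contradicts \eqref{odd}.
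\end{proof}

\subsection{The sphere bundles}\label{first-bundles}
Let $r\geq17$. Since $Y$ has real dimension $32$, there is a complex vector bundle $V$ of rank $r$ with class $r+\delta$. Fix a negative line bundle $L$ on $Y$ and put
\begin{equation}\label{EF1}
E=V\otimes L^N,\qquad F=\C^r\otimes L^N .
\end{equation}
By Proposition~\ref{delta}(2), we have $E-F=\delta$ in $K(Y)$ for every $N$. This is what allows us to take $N$ large after choosing $\delta$.

\begin{proposition}\label{homeo}
The manifolds $S(E)$ and $S(F)$ are homeomorphic.
\end{proposition}
\begin{proof}
As $2r>32$, there are real splittings $E=E'\oplus\R$ and $F=F'\oplus\R$, where $E'$ and $F'$ have rank $k=2r-1\geq33$. By Proposition~\ref{delta}(1), their classifying maps become homotopic in $B\Top$. The fibre $\Top/\Top(k)$ of $B\Top(k)\to B\Top$ is $(k-1)$-connected for $k\geq5$, by the stability theorem \cite[Essay~V, \S5]{KiSi}. Since $\dim_\R Y\leq k-1$, the classifying maps are already homotopic in $B\Top(k)$. So $E'$ and $F'$ are isomorphic as topological $\R^k$-bundles. Their fibrewise one-point compactifications are $S(E)$ and $S(F)$.
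\end{proof}

\section{A second family of sphere bundles}\label{second-family}

To reach lower dimensions we now allow the first Pontryagin class to change, and preserve only the homotopy type. In this section $Y$ denotes a new base manifold, of complex dimension $b=3$ or $b=4$.

\subsection{A fibre homotopy equivalence}
Let $L$ be a negative line bundle on $Y$, and let $J$ be the pull-back of the Hopf bundle under a smooth map $Y\to S^2$. Put $\ell=c_1(L)$ and $x=c_1(J)$, so that $x^2=0$. For $r\geq2$ and $k,N\geq1$ define
\begin{equation}\label{EF2}
\begin{aligned}
E&=(J^k\otimes L^N)\oplus(J^{-2k}\otimes L^{2N})\oplus(\C^{r-2}\otimes L^N),\\
F&=L^N\oplus L^{2N}\oplus(\C^{r-2}\otimes L^N).
\end{aligned}
\end{equation}
Then
\begin{equation}\label{classes}
c_r(E)=2N^r\ell^r,\qquad p_1(E)=(r+3)N^2\ell^2-6Nk\,\ell x .
\end{equation}

\begin{lemma}\label{fhe}
There is $k\geq1$ such that $S(E)$ and $S(F)$ are fibre homotopy equivalent for all $N$ and $r$.
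\end{lemma}
\begin{proof}
The sphere bundle of a direct sum is a fibrewise join, so we may assume $r=2$. The bundle $L^N$ is a pull-back of the tautological bundle $\lambda$ on $\C P^b$. It therefore suffices to treat the pair $\lambda H^k\oplus\lambda^2H^{-2k}$ and $\lambda\oplus\lambda^2$ over $\C P^b\times S^2$, where $H$ is the Hopf bundle on $S^2$. This pair does not depend on $N$.

Let $\mathcal G$ be the monoid of fibrewise self-maps of degree one of $S(\lambda\oplus\lambda^2)$ over $\C P^b$. It is the space of sections of a bundle whose fibre is the space $SG(4)$ of degree one self-maps of $S^3$. Restricting to the skeleta of $\C P^b$, we see that the abelian group $\pi_1(\mathcal G)$ has a finite filtration by subquotients of the groups $\pi_{2j+1}(SG(4))$. Now $\pi_i(SG(4))=\pi_i(S^3)\oplus\pi_{i+3}(S^3)$ is finite for $i\neq3$, and has rank one for $i=3$. So $\pi_1(\mathcal G)$ is finitely generated of rank at most one.

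By clutching, each element of $\pi_1(\mathcal G)$ determines a spherical fibration over $\C P^b\times S^2$, up to fibre homotopy equivalence. The coefficient of $c_1(\lambda)c_1(H)$ in its Euler class defines a homomorphism $\chi\colon\pi_1(\mathcal G)\to\Z$. The loop $z\mapsto\diag(z^p,z^q)$ gives $S(\lambda H^p\oplus\lambda^2H^q)$, so $\chi$ takes the value $2p+q$ on it. Thus $\chi\neq0$, and the kernel of $\chi$ is finite. This kernel contains the loop $\diag(z,z^{-2})$, and we take $k$ to be its order.
\end{proof}

\subsection{The base manifolds}
Let $C$ be a curve of genus $2$. Write $H^1(C\times C)=V\oplus W$, where $V$ and $W$ come from the two factors, and let $o_1$ and $o_2$ be the pull-backs of the orientation class of $C$. Fix non-zero integral classes $v\in V$ and $w\in W$. Then $(vw)^2=0$. Recall that on a closed oriented $4$-manifold, an integral class of degree $2$ with zero square is pulled back from $S^2$. Indeed, the square is the only obstruction to compressing a map to $\C P^2$ into $\C P^1$.

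\begin{proposition}\label{bases}
For $b=3$ and for $b=4$ one can choose $Y$, $L$ and $J$ with the following property. If $r\geq2$ and $\mu,\nu\in\R$ with $\nu\neq0$, then no Hodge action on $A=H^*(Y)/(\ell^r)$ fixes the class
\[
\wp=p_1(Y)+\mu\ell^2+\nu\ell x .
\]
For $b=4$ the manifold $Y$ can be taken simply-connected.
\end{proposition}
\begin{proof}
In both cases we use the following observation. If a non-zero decomposable element of a tensor product of real representations is fixed, then each of its factors spans an invariant line.

\smallskip
{\em The case $b=3$.} Take $Y=C\times C\times\C P^1$, $x=vw$ and $\ell=-(o_1+o_2+h)$, where $h$ is the orientation class of $\C P^1$. Suppose that a Hodge action on $A$ fixes $\wp$.

The annihilator in $A^1$ of a non-zero $a\in A^1$ has dimension $3$ if $a\in V\cup W$, and dimension $1$ otherwise. As $U(1)$ is connected, $V$ and $W$ are invariant. So is the ideal $(o_1,o_2)$, which is generated by $V\cdot V$ and $W\cdot W$. We have $\ell^2\in(o_1,o_2)$ in $H^*(Y)$. Hence $\bar A=A/(o_1,o_2)$ has
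\[
\bar A^2=VW\oplus\R h,\qquad \bar A^4=hVW,\qquad VW\cdot VW=0 .
\]
Multiplication is thus an equivariant isomorphism $(\bar A^2/VW)\otimes V\otimes W\to\bar A^4$. Since $p_1(Y)=0$, the image of $\wp$ corresponds to $-\nu\, h\otimes v\otimes w$. So $\R v$ is invariant, contradicting \eqref{odd}.

\smallskip
{\em The case $b=4$.} Let $\iota$ be the hyperelliptic involution of $C$. Let $X$ be the blow-up of $C\times C$ at the $36$ fixed points of $(\iota,\iota)$, and let $p\colon X\to\Sigma=X/(\iota,\iota)$ be the quotient map. Then $\Sigma$ is a smooth projective surface and $p^*\colon H^2(\Sigma)\to H^2(X)$ is an isomorphism.

The surface $\Sigma$ is simply-connected. Indeed, $C/\iota$ is a sphere, so the group of lifts of $\langle\iota\rangle$ to the universal cover of $C$ is generated by the lifts of $\iota$ that have fixed points. Pairs of such lifts generate the corresponding group for $(\iota,\iota)$. So $(C\times C)/(\iota,\iota)$ is simply-connected by Armstrong's theorem \cite{Ar}, and resolving its nodes does not change the fundamental group.

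The surjection $p^*p_*\cO_X\to\cO_X$ embeds $X$ in the $\C P^2$-bundle $Y_0\to\Sigma$ of rank one quotients of $p_*\cO_X\oplus\cO_\Sigma$. Let $Y$ be the blow-up of $Y_0$ along $X$. It is a simply-connected projective $4$-fold, and the involution $\sigma=(\iota,\mathrm{id})$ of $C\times C$ acts on $X$, $\Sigma$, $Y_0$ and $Y$. Choose $L$ with $\sigma^*\ell=\ell$. Choose $J$ so that $x$ is the pull-back of a class in $H^2(\Sigma,\Z)$ that is a non-zero multiple of $vw$.

Write $H^2(\Sigma)=K\oplus U$ for the eigenspaces of $\sigma$ with eigenvalues $1$ and $-1$. Then $U=VW$, and $K$ is spanned by $o_1$, $o_2$ and the exceptional curves. Let $q=c_1(\cO_{Y_0}(1))$, and let $\varepsilon$ be the class of the exceptional divisor of $Y$. Then
\begin{align*}
H^2(Y)&=H_+\oplus U,\qquad\text{where }H_+=K\oplus\R q\oplus\R\varepsilon,\\
H^4(Y)&=H^4(\Sigma)\oplus\R q^2\oplus qH^2(\Sigma)\oplus\varepsilon H^2(\Sigma)=(H_+\cdot H_+)\oplus qU\oplus\varepsilon U .
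\end{align*}
Here $H_+$ and $H_+\cdot H_+$ are the $\sigma$-invariant parts. In particular $p_1(Y)$ and $\ell^2$ lie in $H_+\cdot H_+$. We also have $K\cdot U=0$, and $\ell\in H_+\setminus K$ because $\ell^4\neq0$.

Since $Y_0$ has no odd cohomology, the blow-up formula gives $H^1(Y)=0$ and
\[
H^3(Y)\cong H^1(X)=V\oplus W,\qquad H^5(Y)\cong H^3(X)=Vo_2\oplus o_1W .
\]
Under these identifications, a class $\alpha\in H^2(Y)$ multiplies $H^3(Y)$ in the same way as $\tau(\alpha)\in H^2(X)$ multiplies $H^1(X)$. The linear map $\tau$ is the restriction on $H^2(Y_0)$, and it sends $\varepsilon$ to the first Chern class of the normal bundle of $X$. It is surjective and commutes with $\sigma$. Note that $A^i=H^i(Y)$ for $i=2,3,5$.

Suppose that a Hodge action on $A$ fixes $\wp$. For $0\neq a\in V$, the subspace $A^2\cdot a=\R ao_2\oplus o_1W$ has dimension $5$. Symmetrically, $A^2\cdot a=Vo_2\oplus\R o_1a$ for $0\ne a\in W$. Now let $a=a'+a''$ with $a'\in V$ and $a''\in W$ both non-zero. Multiplying by $U$, we see that $A^2\cdot a$ contains $(a')^\perp o_2\oplus o_1(a'')^\perp$, which has dimension $6$; the orthogonals refer to the cup product form of $C$. Hence $V$ and $W$ are invariant, and so is $Vo_2=\bigcap_{0\neq a\in W}A^2\cdot a$. Multiplication thus gives an equivariant map
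\[
\Psi\colon A^2\longrightarrow\Hom(V,A^5/Vo_2).
\]
It vanishes on $H_+$ and is injective on $U$, and $\Psi(x)$ has rank one.

It follows that $H_+=\ker\Psi$ is invariant. Then so are $H_+\cdot H_+$ and
\[
K=\{\alpha\in H_+\mid \alpha\cdot A^2\subset H_+\cdot H_+\}.
\]
By the description of $H^4(Y)$, multiplication is an equivariant isomorphism
\[
(H_+/K)\otimes(A^2/H_+)\longrightarrow A^4/(H_+\cdot H_+).
\]
The image of $\wp$ corresponds to $\nu\,\ell\otimes x\neq0$. So $x$ spans an invariant line in $A^2/H_+$, and $\ker\Psi(x)$ is an invariant hyperplane in $V$. By complete reducibility $V$ contains an invariant line, contradicting \eqref{odd}.
\end{proof}

\section{The $K$-contact manifolds and their properties}\label{properties}

We can now put the preceding results together.

\begin{theorem}\label{main}
For every odd $m\geq65$ there is a compact simply-connected smooth manifold $M$ of dimension $m$, with a contact form $\eta$, such that:
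\begin{enumerate}[(1)]
\item $\eta$ belongs to a regular $K$-contact structure.
\item $(M,\eta)$ has the Hard Lefschetz property.
\item $M$ is formal and $(M,\eta)$ is of Tievsky type.
\item $M$ is homeomorphic to a compact Sasakian manifold.
\item $M$ carries no Sasakian structure, for any contact form.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $m=31+2r$, with $r\geq17$. Take $Y$, $E$ and $F$ as in Subsection~\ref{first-bundles}, with $N$ large, and let $M=S(E)$. The base and the fibre of $\pi\colon M\to Y$ are simply-connected, hence so is $M$.

{\em (1)--(3)} These follow from Proposition~\ref{sphere-bundle}, since $r>16=\dim_\C Y$.

{\em (4)} By Proposition~\ref{homeo}, $M$ is homeomorphic to $S(F)$, which is Sasakian by Proposition~\ref{sphere-bundle}(4).

{\em (5)} Suppose that $M$ has a Sasakian structure, with contact distribution $\cD$, and write $m=2n+1$. Since $r>16$, the bundle $\pi$ has a section $s$. By Proposition~\ref{sphere-bundle}(2), the map $\pi^*\colon H^*(Y)\to H^{\le n}(M)$ is an isomorphism, and its inverse is $s^*$. Put $\Delta=s^*\cD\in K(Y)$. By Proposition~\ref{obstruction}, some Hodge action on $H^*(Y)$ fixes $\ch\Delta$.

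As real vector bundles, $\cD\oplus\R^2\cong TM\oplus\R\cong\pi^*(TY\oplus E)$. Since $E=F+\delta$ in $K(Y)$, this gives
\[
(\Delta-\Delta_0-\delta)_\R=0,\qquad\text{where }\Delta_0=TY+F-1 .
\]
The class $\ch\Delta_0$ is a polynomial in classes of even degree pulled back from the four factors of $Y$, so $I_{ij}(\Delta_0)=0$. By \eqref{mod2}, we obtain $I_{ij}(\Delta)\equiv I_{ij}(\delta)\pmod2$ for all three pairs $(i,j)$. This contradicts Proposition~\ref{not-hodge}.
\end{proof}

\begin{theorem}\label{second}
For every odd $m\geq9$ there is a compact smooth manifold $M$ of dimension $m$, with a contact form $\eta$, such that:
\begin{enumerate}[(1)]
\item $\eta$ belongs to a regular $K$-contact structure.
\item $(M,\eta)$ has the Hard Lefschetz property and is of Tievsky type.
\item $M$ is simply-connected if $m\geq11$, and formal if $m\geq17$.
\item $M$ is homotopy equivalent to a compact Sasakian manifold.
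\item $M$ is not homeomorphic to any Sasakian manifold.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $b=3$ if $m=9$ and $b=4$ otherwise. Write $m=2n+1=2b+2r-1$, so that $r\geq2$. Take $Y$, $L$ and $J$ from Proposition~\ref{bases}, and $k$ from Lemma~\ref{fhe}. Define $E$ and $F$ by \eqref{EF2}, with $N$ large, and let $M=S(E)$.

{\em (1)--(3)} We apply Proposition~\ref{sphere-bundle}. Note that $\pi_1(M)=\pi_1(Y)$, and that $r>b$ when $m\geq17$.

{\em (4)} By Lemma~\ref{fhe}, $M$ is homotopy equivalent to the Sasakian manifold $S(F)$.

{\em (5)} By Proposition~\ref{sphere-bundle}(2) and \eqref{classes}, we have $H^{\le n}(M)\cong H^*(Y)/(\ell^r)$, and under this isomorphism
\[
p_1(M)=p_1(Y)+(r+3)N^2\ell^2-6Nk\,\ell x .
\]
Homeomorphisms preserve rational Pontryagin classes \cite{No}. If $M$ were homeomorphic to a Sasakian manifold, Proposition~\ref{obstruction} would therefore give a Hodge action on $H^*(Y)/(\ell^r)$ fixing $p_1(M)$. This contradicts Proposition~\ref{bases}.
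\end{proof}

\begin{remark}\label{open}
Neither theorem has a simply-connected analogue in dimension $5$, because homotopy equivalent closed simply-connected $5$-manifolds are diffeomorphic \cite{Ba}. Also, by \eqref{lower-half}, the real Pontryagin classes of a compact Lefschetz $K$-contact manifold of dimension at most $7$ vanish. So $9$ is the least dimension in which they can distinguish such a manifold from a Sasakian one. We do not know whether examples as in Theorem~\ref{second} exist for $m=5,7$, or simply-connected ones for $m=7,9$. We do not claim that the bound in Theorem~\ref{main} is optimal, and the range $7\le m\le63$ remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AnGa} A.~Andrada and A.~Garrone, \emph{1-Lefschetz contact solvmanifolds}, arXiv:2512.24311.

\bibitem{Ar} M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

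\bibitem{Ba} D.~Barden, \emph{Simply connected five-manifolds}, Ann. of Math. \textbf{82} (1965), 365--385.

\bibitem{BiFeMuTr} I.~Biswas, M.~Fern\'andez, V.~Mu\~noz and A.~Tralle, \emph{On formality of Sasakian manifolds}, arXiv:1402.6861.

\bibitem{BoGa} C.~P.~Boyer and K.~Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{BoTo} C.~P.~Boyer and C.~W.~T{\o}nnesen-Friedman, \emph{Sasakian geometry on sphere bundles}, arXiv:2007.10236.

\bibitem{CaDeMaYu} B.~Cappelletti-Montano, A.~De Nicola, J.~C.~Marrero and I.~Yudin, \emph{A non-Sasakian Lefschetz $K$-contact manifold of Tievsky type}, arXiv:1507.04661.

\bibitem{CaNiYu} B.~Cappelletti-Montano, A.~De Nicola and I.~Yudin, \emph{Hard Lefschetz theorem for Sasakian manifolds}, J. Differential Geom. \textbf{101} (2015), 47--66.

\bibitem{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

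\bibitem{El} A.~El Kacimi-Alaoui, \emph{Op\'erateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. \textbf{73} (1990), 57--106.

\bibitem{HaTr} B.~Hajduk and A.~Tralle, \emph{On simply connected $K$-contact non-Sasakian manifolds}, arXiv:1305.2591.

\bibitem{Hi} N.~Hitchin, \emph{Harmonic spinors}, Advances in Math. \textbf{14} (1974), 1--55.

\bibitem{Ka} H.~Kasuya, \emph{Mixed Hodge structures and Sullivan's minimal models of Sasakian manifolds}, arXiv:1412.5825.

\bibitem{KiSi} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton University Press, 1977.

\bibitem{LaMi} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{Le} E.~Lerman, \emph{Contact fiber bundles}, J. Geom. Phys. \textbf{49} (2004), 52--66.

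\bibitem{Li} Y.~Lin, \emph{Lefschetz contact manifolds and odd dimensional symplectic geometry}, arXiv:1311.1431.

\bibitem{MaMi} I.~Madsen and R.~J.~Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, Princeton University Press, 1979.

\bibitem{Mi} J.~Milnor, \emph{Microbundles. I}, Topology \textbf{3} (1964), suppl.~1, 53--80.

\bibitem{Mu} V.~Mu\~noz, \emph{A Smale--Barden manifold admitting $K$-contact but not Sasakian structure}, J. Eur. Math. Soc. \textbf{28} (2026), 1353--1386.

\bibitem{MuRo} V.~Mu\~noz and J.~Rojo, \emph{On the construction of $K$-contact non-Sasakian Smale--Barden manifolds}, arXiv:2606.05824.

\bibitem{MuTr} V.~Mu\~noz and A.~Tralle, \emph{Simply-connected $K$-contact and Sasakian manifolds of dimension 7}, arXiv:1408.2496.

\bibitem{No} S.~P.~Novikov, \emph{Topological invariance of rational classes of Pontrjagin}, Dokl. Akad. Nauk SSSR \textbf{163} (1965), 298--300.

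\bibitem{Qu} D.~Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem{ScTa} S.~Schreieder and L.~Tasin, \emph{K\"ahler structures on spin 6-manifolds}, arXiv:1606.09237.

\bibitem{Ti} A.~Tievsky, \emph{Analogues of K\"ahler geometry on Sasakian manifolds}, Ph.D. thesis, Massachusetts Institute of Technology, 2008.

\bibitem{Vo} C.~Voisin, \emph{Hodge structures on cohomology algebras and geometry}, Math. Ann. \textbf{341} (2008), 39--69.

\bibitem{Wa} C.~T.~C.~Wall, \emph{Classification problems in differential topology. V. On certain 6-manifolds}, Invent. Math. \textbf{1} (1966), 355--374.

\bibitem{Ya} T.~Yamazaki, \emph{A construction of $K$-contact manifolds by a fiber join}, Tohoku Math. J. \textbf{51} (1999), 433--446.

\end{thebibliography}

\end{document}
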